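\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exams}[equation]{Examples}
\newtheorem{rem}[equation]{Remark}
\newtheorem{subsec}[equation]{}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\scl}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Lie $G$-Tori of Rank Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any abelian group and $\F$ an algebraically closed field of
characteristic other than $2$ and $3$. We classify the graded-simple
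$G$-graded Lie algebras over $\F$ whose homogeneous components have dimension
at most one and whose neutral component is zero. Each is the Poisson algebra of
a torus, the commutator algebra of an associative $G$-torus, or an algebra of
anticommuting monomials described by a cotriangular space. This settles the case
of a vanishing neutral component in the problem of Gelfand and Kirillov, in
positive characteristic as well as in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Gelfand and Kirillov asked for a classification of the Lie algebras graded by a
lattice with one-dimensional components (see \cite[\S0.1]{IM}). For
graded-simple algebras of characteristic zero with no component missing, the
answer is due to Mathieu \cite{M} for the lattice $\Z$ and to Iohara and Mathieu
\cite{IM} for $\Z^n$. The analysis in \cite{IM} begins with the eigenvalues of
the neutral component. Many familiar multiplicity-free algebras have no neutral
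component at all. Among them are the Virasoro-like algebra and its
$q$-analogues, $\mathfrak{sl}_n$ with its Pauli grading, $\mathfrak{so}_n$ with
the basis $E_{ij}-E_{ji}$, and a family of Block's simple modular algebras
\cite{Bl}.

Two partial results are known for such algebras, both in characteristic zero.
Osborn and Zhao \cite{OZ} characterized the Virasoro-like algebra and its
$q$-analogues among $\Z^2$-graded algebras under additional hypotheses. Han, Lu
and Yu \cite{HLY} treated finite-dimensional simple complex Lie algebras, using
the classification of maximal abelian subgroups of their automorphism groups. In
positive characteristic we know of no classification that admits
infinite-dimensional algebras.

Here we determine all graded-simple Lie algebras $\scl=\bigoplus_{g\in G}\scl_g$
with $\dim\scl_g\le1$ and $\scl_0=0$ (Theorem \ref{thm:main}). The abelian group
$G$ is arbitrary, and so is the characteristic, apart from $2$ and $3$. We assume
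nothing about generators, the shape of the support, or invariant forms. The
classification of simple modular Lie algebras is not used. The theorem is false
in characteristic $3$.

The plan comes from the work of Benkart and Yoshii \cite{BY} on Lie $G$-tori of
type $\mathrm C_2$, which builds on Seligman \cite{Se}. They combine a division
property with the one-dimensionality of the components. They read off from inner
derivations a product that the bracket does not display, and they find that the
coordinates are either associative or of a degenerate type. Our algebras contain
no split $\mathfrak{sl}_2$ of degree zero, and its role is taken by the commuting
operators $\ad\scl_a$ and $\ad\scl_{-a}$. The division property, an axiom in
\cite{BY}, must now be proved (Section 3). The derivations $\ad\scl_{\pm2a}$ carry
the missing symmetric product (Section 4). It leads to a bicharacter (Section 5),
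and finally to associative or Poisson coordinates (Section 6). We also borrow
Mathieu's ideal $B+[B,B]$ \cite[Lemma 6]{M}, the use of the centroid and of
partially defined cocycles in \cite{IM}, the root sets of \cite{HLY}, and the
classical treatment of d'Alembert's functional equation.

\section{Preparation}

\emph{The ground field $\F$ is algebraically closed and
$\operatorname{char}\F\ne2,3$.}

\begin{defn}\label{def:torus}
A Lie algebra $\scl=\bigoplus_{g\in G}\scl_g$ graded by an abelian group $G$ is a
\emph{Lie $G$-torus of rank zero} if
\begin{itemize}
\item[(1)] $[\scl,\scl]\ne0$, and the only graded ideals are $0$ and $\scl$;
\item[(2)] $\dim\scl_g\le1$ for all $g\in G$, and $\scl_0=0$;
\item[(3)] the support $S=\{g\in G\mid\scl_g\ne0\}$ generates $G$.
\end{itemize}
\end{defn}

\begin{subsec}\textbf{Remarks on Definition \ref{def:torus}}\end{subsec}

Condition (3) costs nothing. The \emph{universal group} $U$ of $\scl$ is the
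abelian group with generators $[a]$, $a\in S$, and relations $[a]+[b]=[a+b]$
whenever $[\scl_a,\scl_b]\ne0$. With the same components, $\scl$ is a Lie
$U$-torus of rank zero. The natural map $U\to G$ is onto and is injective on the
support. We call $G$ \emph{universal} if this map is bijective.

\begin{exams}\label{ex}
Let $\psi$ be a nontrivial alternating bihomomorphism from $G\times G$ to an
abelian group. Write $a\perp b$ if $\psi(a,b)$ is trivial, and let $\rad\psi$ be
the radical. A subset $S=-S$ generating $G$ is a \emph{root set} if the graph
$\not\perp$ on $S$ is connected and $a+b\in S$ whenever $a,b\in S$ and
$a\not\perp b$. No group is a union of two proper subgroups, so
$G\setminus\rad\psi$ is a root set.

(1) Let $\psi=\beta$ have values in $\F^\times$. Up to graded isomorphism there
is a unique twisted group algebra (associative $G$-torus) $\F^\beta[G]$ with a
homogeneous basis satisfying $t^at^b=\beta(a,b)t^bt^a$. We normalize it by
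$t^at^{-a}=1$. For a root set $S$, the $t^a$ with $a\in S$ span a Lie algebra
$\scl(\beta,S)$. For $S=G\setminus\rad\beta$ it is the commutator algebra of
$\F^\beta[G]$.

(2) Let $\psi=\omega$ have values in $(\F,+)$. Then $\scl(\omega,S)$ has the
basis $t^a$, $a\in S$, and the Poisson bracket $[t^a,t^b]=\omega(a,b)t^{a+b}$.

In either case an ideal containing $t^a$ contains $t^{a+b}$ and then $t^b$, for
every $b\not\perp a$ in $S$. So these algebras are Lie $G$-tori of rank zero.
\end{exams}

\begin{subsec}\textbf{Strings and linked pairs}\end{subsec}

From now on $\scl$ is a Lie $G$-torus of rank zero. Let $e_a$ span $\scl_a$, put
$X_a=\ad e_a$, and let $\xi_a(v)$ be the coefficient of $e_a$ in $v$. Since
$\scl_0=0$,
\[
X_aX_{-a}=X_{-a}X_a\qquad\text{and}\qquad\xi_aX_a=0 .
\]
Let $N(a,g)$ be the eigenvalue of $X_aX_{-a}$ on $\scl_g$, with $N(a,g)=0$ unless
$a,-a,g\in S$. The \emph{$a$-string} through $g$ is the sum of the $\scl_{g+ia}$,
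$i\in\Z$. If $N(a,g)\ne0$, then $X_a$ and $X_{-a}$ are bijective on this string,
so $g+\Z a\subseteq S$. Hence $N(a,\cdot)$ is constant on $g+\Z a$ in all cases,
and $N(a,ia)=0$. We call $g$, its string and their elements \emph{$a$-regular} if
$N(a,g)\neq0$, and \emph{$a$-null} otherwise. Accordingly
$\scl=\cR_a\oplus\cN_a$. When $a$ is fixed we drop it from these terms and write
\[
x=X_a,\qquad y=X_{-a},\qquad T=xy .
\]
The pair $(a,b)$ is \emph{linked} if $N(a,b)N(b,a)\ne0$. Let $S^\times$ be the set
of degrees that belong to a linked pair.

\begin{lem}\label{lem:linked}
If $(a,b)$ is linked, then $N(a,-b)=N(a,b)$, and the pairs $(\pm a,\pm b)$ and
$(a,a+b)$ are linked.
\end{lem}

\begin{proof}
Put $N=N(a,b)$, $N'=N(a,-b)$ and $f_i=[e_{-b},x^ie_b]\in\scl_{ia}$ for $i\in\Z$.
Then $f_0=0$, and $f_1$ is a nonzero multiple of $e_a$. Expanding $Tf_i=0$ by the
Leibniz rule gives
\[
(N-N')f_i=Nxf_{i-1}+yf_{i+1}.
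\]
If $N\ne N'$, then $f_1\in\F yf_2$ and $f_2\in\F yf_3$. So $xf_2=0$, and
$\ad f_2$ commutes with $x$. On the string of $b$ we have $y=Nx^{-1}$, so there
$\ad f_2$ commutes with $y$. Then $\ad f_1$ vanishes on that string, which is
false. Thus $N=N'$, and the pairs $(\pm a,\pm b)$ are linked.

Finally, $N(a,a+b)=N$. The bracket $[e_{-a-b},e_a]$ spans $\scl_{-b}$, since $-b$
is $a$-regular, and $[e_{a+b},e_{-b}]\ne0$, since $a$ is $b$-regular. So
$N(a+b,a)\ne0$.
\end{proof}

For a linked pair $(a,b)$ put $N=N(a,b)$, and choose $u'\in\scl_{-b}$ with
$[u',[e_b,e_a]]=e_a$. Set $u_i=x^ie_b$ and $u'_j=x^ju'$, so that
$yu_i=Nu_{i-1}$ and $yu'_j=Nu'_{j-1}$. Apply $x$ and $y$ to $[u_i,u'_{-i}]=0$ and
use $N(b,-a)=N(b,a)$. This gives
\begin{equation}\label{eq:uu}
(-1)^j[u_i,u'_j]=e_a,\quad 0,\quad N^{-1}e_{-a}
\qquad\text{for}\quad i+j=1,\ 0,\ -1 .
\end{equation}

\begin{lem}\label{lem:three}
Let $(a,b)$ be linked and $g\in S$. Put $M=N(a,g)$, $M_\pm=N(a,g\pm b)$ and
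$t_j=N(b+ja,g)/N(b+ja,a)$. Then
\[
N(t_1+t_{-1})=(M_++M_--2M)\,t_0+2M .
\]
\end{lem}

\begin{proof}
By \eqref{eq:uu}, $[u'_{-j},[u_j,e_g]]=(-1)^jt_je_g$. Let $x_k,y_k$ act on the
$k$th argument of the expression $[u'_0,[u_0,e_g]]$, and put
$T_I=(\sum_{k\in I}x_k)(\sum_{k\in I}y_k)$. Then
\[
T_{123}=T_{12}+T_{13}+T_{23}-T_1-T_2-T_3 .
\]
As multiples of $e_g$, the terms $T_{123}$ and $T_3$ give $Mt_0$, the terms $T_1$
and $T_2$ give $Nt_0$, the term $T_{23}$ gives $M_+t_0$, and $T_{12}$ gives
$N(2t_0-t_1-t_{-1})$. For $T_{13}$, rewrite the expression as
$[u_0,[u'_0,e_g]]-[[u_0,u'_0],e_g]$ and use \eqref{eq:uu}. The result is
$M_-t_0+2M$.
\end{proof}

\begin{lem}\label{lem:exist}
Let $a\in S$.
\begin{itemize}
\item[(i)] If $\xi_a([x^2v,z])\ne0$ for some $v,z\in\scl$, then $a\in S^\times$.
\item[(ii)] If there are nonzero homogeneous $v_0,v_1,\dots$ with $xv_{n+1}=v_n$,
then $a\in S^\times$. This applies whenever $N(a,g)\ne0$ for some $g$.
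\item[(iii)] $S^\times$ is not empty.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $v,z$ homogeneous, let $g$ be the degree of $v$, and put $h=g+a$. Then
$z$ has degree $-h$. From $\xi_ax=0$ we get $[xv,xz]\ne0$. Now $[x^2v,z]\ne0$
says that $N(h,a)\ne0$, and $[xv,xz]\ne0$ says that $N(g,a)\ne0$. Moving along
strings, $N(h,-g)\ne0$ and $N(-g,h)\ne0$. So $(h,-g)$ is linked, and hence so is
$(h,a)$.

(ii) Each $v_n$ generates $\scl$ as an ideal. Let $m$ be the least integer for
which one of the multilinear forms
$\varphi_n(z_1,\dots,z_m)=\xi_a(\ad z_1\cdots\ad z_m\,v_n)$ is nonzero. We may
assume $\varphi_0\ne0$. By minimality every $\varphi_n$ is symmetric. Since
$\xi_ax=0$, we have $m\ge1$ and
\[
\varphi_n(z_1,\dots,z_m)=-\sum_k\varphi_{n+1}(z_1,\dots,xz_k,\dots,z_m).
\]
After $m+1$ iterations we find a nonzero value of $\varphi_{m+1}$ with an argument
in $x^2\scl$. Move that argument to the first place and apply (i).

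(iii) If $[e_a,e_b]\ne0$, then $e_b$ lies in the ideal generated by $[e_a,e_b]$.
So some product $P=X_{a_1}\cdots X_{a_k}$ with $k\ge1$ and $\sum a_i=0$ is
nonzero. For $k$ minimal, $P$ does not depend on the order of its factors. Thus
$P=X_{a_1}P'=P'X_{a_1}$. A homogeneous eigenvector of $P$ with nonzero eigenvalue
then lies in the image of every power of $X_{a_1}$, and (ii) applies.
\end{proof}

\section{The division property}

The aim of this section is to show that any two noncommuting homogeneous elements
have linked degrees.

\begin{lem}\label{lem:null}
Let $a\in S^\times$.
\begin{itemize}
\item[(i)] The operators $x^2$ and $y^2$ vanish on $\cN_a$.
\item[(ii)] The algebra $\ad\cN_a$ preserves every eigenspace of $T$.
\item[(iii)] Each homogeneous null element is the bracket of two homogeneous
regular elements. So $\cR_a$ generates $\scl$ and has zero centralizer. If
$[e_g,e_h]$ is nonzero and null, then $N(a,g)=N(a,h)$.
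\item[(iv)] For $v\in\scl$, we have $xv=0$ if and only if $yv=0$.
\item[(v)] If $[e_g,e_h]$ spans $\scl_a$ and $g$ is regular, then $(a,g)$ and
$(g,h)$ are linked.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $x^4=y^4=0$ on $\cN_a$. Choose $b$ linked with $a$, and put
$U_i=\ad u_i$ and $U'_j=\ad u'_j$. Suppose $v$ is homogeneous, $yv=0$ and
$x^3v\ne0$. Put $v_l=x^lv$ for $l\ge0$. The elements $U_iv_l$ lie in one string,
where $T$ has some eigenvalue $M$. Also $TU_iv_l=NU_iv_l+NU_{i-1}v_{l+1}$. Hence
$U_{i-1}v_{l+1}=\rho U_iv_l$ with $\rho=M/N-1$. In the same way
$U'_{j-1}v_{l+1}=\rho'U'_jv_l$ for a constant $\rho'$.

For $i+j=3$ the element $U_iU'_jv$ lies in $\F v_3$ and is killed by $y$. So
$U_{2-l}U'_lv=(-1)^lU_2U'_0v$, and
\[
s_l:=[U_{2-l},U'_0]v_l=(-\rho')^lU_2U'_0v-\rho^lU'_0U_2v .
\]
By \eqref{eq:uu}, $s_1\ne0$ and $s_2=s_3=0$. This is impossible for a sum of two
geometric sequences. Thus $yv=0$ implies $x^3v=0$. Since $yx=0$ on $\cN_a$, we get
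$x^4=0$ there, and likewise $y^4=0$.

If $w\in\cN_a$ and $Tv=Mv$, then $(T-M)[w,v]=[xw,yv]+[yw,xv]$. Iterating gives
$(T-M)^4[w,v]=0$, and (ii) follows because $T$ is diagonalizable. Consequently
$\cR_a+[\cR_a,\cR_a]$ is a graded ideal, so it is $\scl$. This proves the first
two assertions of (iii).

Now let $g,h$ be regular, with eigenvalues $M,M'$, and let $g+h$ be null. Put
$w_{ij}=[x^ie_g,x^je_h]$. If $M\ne M'$, the identity
$(M-M')w_{ij}=yw_{i+1,j}-M'xw_{i,j-1}$ and the nilpotency of $x,y$ force all
$w_{ij}$ to vanish. If $M=M'$, then $Mx^2w_{ij}=Tw_{i+1,j+1}=0$. This completes
(iii) and proves (i).

For $w\in\cN_a$ let $A$ be the restriction of $\ad w$ to $\cR_a$. By (i) and (ii),
$[A,x]$ commutes with $x$, and $A$ commutes with $T$. As $y=Tx^{-1}$ on $\cR_a$,
\begin{equation}\label{eq:tau}
[A,x]=\tau x,\qquad[A,y]=-\tau y,
\end{equation}
for an operator $\tau$ commuting with $x$ and $y$. With (iii), this gives (iv).

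In (v), $h$ is regular by (ii). So $xe_{-g}$ spans $\scl_h$, and
$N(g,a)e_a=-[e_g,xe_{-g}]\ne0$. Now apply Lemma \ref{lem:linked}.
\end{proof}

\begin{prop}\label{prop:nopair}
Let $a\in S^\times$. There are no homogeneous $a$-null elements $w,w'$ with
$[w,w']=e_a$.
\end{prop}

\begin{proof}
Suppose there are, and call $(w,w')$ a \emph{null pair} for $a$. Let $d,d'$ be
their degrees. Let $A,B$ be the restrictions of $\ad w,\ad w'$ to $\cR_a$, so that
$AB-BA=x$. Define $\tau$ by \eqref{eq:tau}. The operator $\pi=x^{-1}BA$ is
diagonal, and we write $\pi(v)$ for its eigenvalues.

The \emph{chain} of a regular degree $g$ consists of the strings through $g+rd$,
$r\in\Z$. Let $v_r$ span $\scl_{g+rd}$ when this degree is regular. By
\eqref{eq:tau} and its analogue for $B$,
\[
Ax^iv_r=\alpha_r(i)\,x^iv_{r+1},\qquad Bx^iv_{r+1}=\beta_r(i)\,x^{i+1}v_r,
\]
where $\alpha_r,\beta_r$ are polynomials of degree at most $1$. We call this pair
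of maps the $r$th \emph{link}; it is zero unless both strings are regular. On a
regular string $\pi(x^iv_r)=\alpha_r(i)\beta_r(i)$, and
\begin{equation}\label{eq:chain}
\alpha_{r-1}(i+1)\beta_{r-1}(i)-\alpha_r(i)\beta_r(i)=1 .
\end{equation}
So if $\pi$ is nonconstant on one string, every string of its chain is regular
and has nonconstant $\pi$. If $\pi$ is constant on the string of $v$, then
\begin{equation}\label{eq:weyl}
A^2B^2v=(\pi(v)+1)(\pi(v)+2)x^2v,\qquad B^2A^2v=\pi(v)(\pi(v)-1)x^2v .
\end{equation}
At least one of these is nonzero, as $6\ne0$. Hence that chain has two consecutive
links whose coefficients are nonzero constants.

\smallskip
\emph{Step 1: $\pi$ is constant on every regular string.}
Suppose not. By symmetry, assume that some link has $\alpha_r$ nonconstant and
$\beta_r\ne0$. Then $yw$ spans $\scl_{-d'}$ and acts on $\cR_a$ as $\tau y$. So
$N(d',\cdot)\ne0$, and $d'\in S^\times$. Since $xyw=0$, Lemma \ref{lem:null}(iv)
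for $d'$ gives $[w',e_a]=0$. Thus all $\beta_r$ are constant.

On two consecutive links with nonzero constant coefficients we would have
$B^2\ne0$ and $\tau=0$. By Lemma \ref{lem:null}(i) the first condition makes the
vectors involved $d'$-regular, while the second makes them $d'$-null. So there
are no such links. Therefore every $\alpha_r$ is nonconstant, and $\tau$ is
bijective on $\cR_a$.

Normalize $v_r=\tau^rv_0$ and write $\alpha_r(i)=i-\zeta_r$. By \eqref{eq:chain},
on each chain $\beta_r=c$ and $\zeta_r-\zeta_{r-1}=\delta$ do not depend on $r$,
and $c(1+\delta)=1$. Also $[A,\tau]=-\delta\tau^2$.

Write $w=[u,u']$ with $u,u'$ homogeneous and regular. The functional $\xi_d$
vanishes on the images of $x$ and of $\ad(xw)$, because $xyw=0$. On $\cR_a$ we
have $\ad(xw)=-\tau x$. Hence $\xi_d([x^i\tau^ru,x^{-i}\tau^{-r}u'])\ne0$ for all
$i,r$. As $A^2\ne0$ on the chain of $u$, Lemma \ref{lem:exist}(i) gives
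$d\in S^\times$.

We have $[A,[A,x]]=(1-\delta)\tau^2x$ and $[A,[A,y]]=(1+\delta)\tau^2y$. So one of
$\pm a$ is $d$-regular. It follows that $-d$ is $a$-null, for otherwise $(a,d)$
would be linked. Thus $X_{-d}x^iv_{r+1}=\gamma_r(i)x^iv_r$ with
$\deg\gamma_r\le1$. The polynomial $(i-\zeta_r)\gamma_r(i)$ gives the eigenvalues
of $X_dX_{-d}$, so it does not depend on $r$. It is nonzero, since $A^2\neq0$.
Every $\zeta_r$ is a root of it, and therefore $\delta=0$. Hence $[A,\tau]=0$ and
$B=\tau^{-1}x$ on all of $\cR_a$.

Put $k=a+d$. As $xw$ acts bijectively on $\cR_a$, we have $k\in S^\times$ and
$\cR_a\subseteq\cR_k$. Since $e_a$ commutes with $e_k$, the function $N(k,\cdot)$
is constant on each chain, by Lemma \ref{lem:null}(ii). So $e_{-k}$ acts on each
chain as a nonzero multiple of $\tau^{-1}y$. The multiple is the same for all
chains, because $[A,\tau^{-1}y]=-y$ and $[w,e_{-k}]\in\F e_{-a}$. Thus some
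$w''\in\scl_{-k}$ acts as $\tau^{-1}y$, and $[w'',w]=e_{-a}$. Applying $\ad w'$
and $\ad w''$ to $w=[u,u']$ gives
\[
-e_a=[x\tau^{-1}u,u']-[x\tau^{-1}u',u],\qquad
e_{-a}=[y\tau^{-1}u,u']-[y\tau^{-1}u',u].
\]
For regular $v,v'$ of opposite degrees, Lemma \ref{lem:linked} shows that
$\xi_a([xv,v'])=\xi_{-a}([yv,v'])$: either both vanish, or the degree of $v$ is
linked with $a$. So $-1=1$, a contradiction.

\smallskip
\emph{Step 2: $d,d'\notin S^\times$.}
By symmetry, suppose $d'\in S^\times$. By \eqref{eq:weyl}, each chain has a string
on which $B^2$ is injective. This string is $d'$-regular, so $B$ is bijective on
the whole chain. Hence $\cR_a\subseteq\cR_{d'}$, and all $\alpha_r$ are constant.

Take a string with $\pi\ne0,-1$. Then $[B,x]$ vanishes on both adjacent links, so
$[X_{-d'},[B,x]]$ vanishes on the string. Therefore $e_a$ is $d'$-null. Then $w$
is $d'$-null as well, and $[w',e_a]=0$ by Lemma \ref{lem:null}(i). So $x$ commutes
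with $A$ and $B$, and on each chain $X_{-d'}$ is a nonzero multiple of $B^{-1}$.

The element $[w,e_{-d'}]$, of degree $h=d-d'$, now acts on each chain as a nonzero
multiple of $B^{-2}x$. So $h\in S^\times$, and $e_h$ commutes with $e_a$ and
$w'$. As before, $e_{-h}$ acts on each chain as a nonzero multiple of $B^2x^{-1}$.
Since $[A,B^2x^{-1}]=2B$, a multiple of $e_{-h}$ forms with $w$ a null pair for
$d'$. On a chain in $\cR_a$, the operator $\pi$ of this new pair is a nonzero
multiple of $B^{-1}(B^2x^{-1})A=\pi$. But $\pi(Bv)=\pi(v)+1$, which contradicts
Step 1 for $d'$.

\smallskip
Steps 1 and 2 apply to every null pair. With Lemma \ref{lem:null}(v), they give:
\begin{itemize}
\item[(a)] if $[e_g,e_h]\ne0$ and $g,g+h\in S^\times$, then $(g,h)$ is linked;
\item[(b)] if $g,h\in S^\times$ and $N(g,h)\ne0$, then $(g,h)$ is linked.
\end{itemize}
For (b), apply (a) to $-g$ and $g+h$.

\smallskip
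\emph{Step 3: the contradiction.}
Call $b$ a \emph{partner} if $(a,b)$ is linked. For a partner $b$, one of $w,w'$
is $b$-regular, because $e_a$ is. If $w$ is $b$-regular, then
$e_b\notin[w,\scl]$, by Lemma \ref{lem:null}(v) and Step 2. This forces
$\pi(e_b)=-1$. If $w'$ is $b$-regular, then likewise $e_b\notin[w',\scl]$ and
$\pi(e_b)=0$. So each partner is of exactly one of these two kinds.

Both kinds occur. Indeed, write $w=[z,z']$ with $z,z'$ homogeneous and regular.
Then $-e_a=[Bz,z']+[z,Bz']$. So some partner $b$ has $e_b\in[w',\scl]$, and it is
of the first kind. In the same way there is a partner $b'$ of the second kind.

By Lemma \ref{lem:three} with $g=b'$, some $N(b+ja,b')$ is nonzero. Replace $b$ by
$b+ja$. Then $(b,b')$ is linked, by (b). Now apply Lemma \ref{lem:three} to the
pair $(b',b)$ and to $g=d$, which is $b'$-null and $b$-regular. It gives
$t_1+t_{-1}=2t_0\ne0$. After changing the sign of $b'$ if necessary, $w$ is
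regular for $c=b+b'\in S^\times$. Hence $\xi_c\circ\ad w=0$, as above.

Since $\pi(e_{b'})=0$, we have $e_{b'}=A^2z$ for a homogeneous $z$, by
\eqref{eq:weyl}. Therefore
\[
0\ne\xi_c([e_b,e_{b'}])=-\xi_c([Ae_b,Az])=\xi_c([A^2e_b,z]).
\]
By (a) and Step 2, the degree $b+d$ of $Ae_b$ is not in $S^\times$. So $Ae_b$ is
$c$-null, by Lemma \ref{lem:null}(v). Then $A^2e_b=[w,Ae_b]$ is $c$-regular, and
the same statement shows that $b+2d\in S^\times$. By (b), $b+2d$ is a partner. But
$\pi(A^2e_b)=-3$, which is neither $0$ nor $-1$.
\end{proof}

\begin{thm}[Division property]\label{thm:div}
We have $S=S^\times=-S$, and $[e_a,e_b]\ne0$ if and only if $(a,b)$ is linked. In
particular, $\cN_a$ is the centralizer of $e_a$. The graph of linked pairs on $S$
is connected.
\end{thm}

\begin{proof}
If $[e_g,e_h]\ne0$ and $g+h\in S^\times$, then $(g,h)$ is linked, by Proposition
\ref{prop:nopair} and Lemma \ref{lem:null}(v). So the $e_g$ with
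$g\in S\setminus S^\times$ span an ideal. It is proper by Lemma
\ref{lem:exist}(iii), hence zero. Each connected component of the graph also spans
an ideal.
\end{proof}

\section{The character attached to a homogeneous element}

From here on we take $G$ to be universal. In this section we fix $a\in S$ and
compute the function $\nu=N(a,\cdot)$ on $G$. It is even and constant on strings.
Let $\cM=\{g\mid\nu(g)\ne0\}$, which generates $G$.

For $b,g\in\cM$ put $N=\nu(b)$, $M=\nu(g)$ and $M_\pm=\nu(g\pm b)$. Let $u_i,u'_j$
be as in \eqref{eq:uu}, and let $v_l=x^le_g$. Since $x$ kills every $\scl_{na}$,
we have $[u_i,u'_j]=(-1)^jf_{i+j}$ with $f_n\in\scl_{na}$. Also
$[f_n,v_l]=\varphi_nv_{l+n}$ for scalars $\varphi_n$, where
\[
\varphi_{-1}=M/N,\qquad\varphi_0=0,\qquad\varphi_1=1 .
\]
Define linear functionals $P,Q$ on $\F[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$ by
\[
[u'_j,[u_i,v_l]]=P(z_1^iz_2^jz_3^l)\,v_{i+j+l},\qquad
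[u_i,[u'_j,v_l]]=Q(z_1^iz_2^jz_3^l)\,v_{i+j+l}.
\]
Laurent polynomials act on functionals by multiplying the argument. The
difference $\Phi=Q-P$ is killed by $z_1+z_2$, and $\Phi(z_1^n)=\varphi_n$. Applying
$x$ and $y$ shows that $P$ and $Q$ are killed by $z_1+z_2+z_3-1$ and by
$N/z_1+N/z_2+M/z_3-M$, hence by $(z_1+z_2)(Mz_1z_2+Nz_3)$. Applying $T$ to the
inner brackets then gives
\begin{equation}\label{eq:PQ}
(1-z_2)(M-N/z_2)P=M_+P,\qquad(1-z_1)(M-N/z_1)Q=M_-Q .
\end{equation}
Let $e_{\pm2a}$ act on the string of $g$ as $\lambda^\pm_gx^{\pm2}$, with
$\lambda^\pm_g=0$ if $2a\notin S$. Write $f_{\pm2}=\mu^\pm_be_{\pm2a}$. Then
$\varphi_{\pm2}=\mu_b^\pm\lambda_g^\pm$.

\begin{lem}\label{lem:sine}
For all $b,g\in\cM$ we have $\nu(g+b)\,\nu(g-b)=(\nu(g)-\nu(b))^2$.
\end{lem}

\begin{proof}
The functional $P'=(z_1+z_2)P=(z_1+z_2)Q$ is killed by $Mz_1z_2+Nz_3$. So on $P'$
we have
\[
(1-z_1)(1-z_2)=z_1z_2(N-M)/N,\qquad(M-N/z_1)(M-N/z_2)=N(N-M)/z_1z_2 .
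\]
By \eqref{eq:PQ}, the lemma holds unless $P'=0$.

Assume $P'=0$. Then $P(z_1^iz_2^jz_3^l)=(-1)^jP_{i+j}$ for scalars $P_n$. All the
brackets $[u_i,v_{-i}]$ lie in the line $\scl_{b+g}$, so $P_iP_j=P_0P_{i+j}$. The
same holds for $Q$. The values of $\varphi_{-1},\varphi_0,\varphi_1$ now give
\[
P_n=t\rho^n,\quad Q_n=t\sigma^n,\qquad t(\sigma-\rho)=1,\quad\rho\sigma=-N/M,
\]
and \eqref{eq:PQ} gives
\begin{equation}\label{eq:onesided}
M_+=M_-=M+N-M/t,\qquad\varphi_2=\rho+\sigma .
\end{equation}

Suppose the lemma fails for $b,g$. Then $M_+\ne0$, by Lemma \ref{lem:null}(iii).
We have $[u_i,v_l]=\rho^i[u_0,v_{i+l}]$ and $x^l[u_0,v_0]=(1+\rho)^l[u_0,v_l]$.
Hence the functional $Q$ of the pair $b,g+b$ has the values
$(-1)^jt\,(\rho/(1+\rho))^{i+j}$. So \eqref{eq:onesided} applies to that pair too,
with the same $t$, and $M=M_++N-M_+/t$. Subtracting, $(M_+-M)(2-1/t)=0$. If
$t=1/2$, then $M_\pm=N-M$ and the lemma holds. So $M_+=M$, and by symmetry
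$M_+=N$.

It follows that $t=1$, $\sigma=-1/\rho$ and $\rho^2+\rho+1=0$. Then
$\varphi_2^2=-3\ne0$. Also $\rho/(1+\rho)=\sigma$, so the pair $b,g+b$ has the
same $\varphi_2$. Thus $\lambda^+_{g+b}=\lambda_g^+\ne0$, and by symmetry
$\lambda^+_{g+b}=\lambda^+_b$. As $X_{2a}$ is a derivation,
$x^2[u_0,v_0]=[u_2,v_0]+[u_0,v_2]$. This says that $[u_1,v_1]=0$, contrary to
$t\ne0$.
\end{proof}

\begin{lem}\label{lem:rankone}
There is an odd function $s:\cM\to\F$ such that
\[
\nu(g+b)-\nu(g-b)=s(b)s(g)\qquad(b,g\in\cM).
\]
If $\nu(g+b)=\nu(g-b)=0$, then $s(b)=s(g)=0$.
\end{lem}

\begin{proof}
Denote the left side by $D(b,g)$. It is symmetric, it is odd in each variable, and
$D(g,g)=\nu(2g)$. By Theorem \ref{thm:div}, $\lambda_g^+$ and $\lambda_g^-$ vanish
together, and $\lambda_b^+\ne0$ implies $\mu_b^+\ne0$. By \eqref{eq:PQ}, $\Phi$ is
killed by
\[
(Mz_1+N/z_1+M+N-M_+)(Mz_1+N/z_1-M-N+M_-).
\]
Evaluating at $1$ gives
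\[
2M\,D(b,g)=M^2\mu_b^+\lambda_g^++N^2\mu_b^-\lambda_g^- .
\]
So the matrix $D$ has rank at most $2$, and $D(\cdot,g)=0$ if $\lambda_g^+=0$.

If $M_+=M_-=0$, then $x$ kills the inner brackets. So $1-z_2$ kills $P$, and
$1-z_1$ kills $Q$, whence $1-z_1^2$ kills $\Phi$. Thus $\varphi_2=0$ and
$\lambda_b^+\lambda_g^+=0$. Taking $b=g$, we see that $\nu(2g)=0$ implies
$D(\cdot,g)=0$.

We claim that $D(b,g)^2=\nu(2b)\nu(2g)$. For $M_+=M_-=0$ this was just shown. For
$M_+M_-\ne0$ it is Lemma \ref{lem:sine} for $g+b$ and $g-b$. In the remaining case
we may assume $M_+\ne0=M_-$. Then $2b,2g\in\cM$, and each differs from $g+b$ by a
null degree. By Lemma \ref{lem:sine}, $\nu(2b)=M_+=\nu(2g)$. This proves the
claim. A symmetric matrix of rank $2$ has a nonzero principal $2\times2$ minor. So
$D$ has rank at most $1$, and $s$ exists.

Finally, let $M_\pm=0$, so that $M=N$, and suppose $s(b)\ne0$. Then $s(g)=0$. The
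strings of $-b$ and $g$ do not commute, for otherwise those of $b$ and $g$ would
commute too, and $xe_g=0$. So we may assume $[e_{-b},e_g]\ne0$. Then the null
element $e_{g-b}$ does not commute with $e_{-b}$, and $\nu(2b-g)=N$. Lemma
\ref{lem:sine} gives $\nu(2b)\nu(2g-2b)=0$. Hence $s(g)s(2b-g)=\nu(2b)\ne0$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:char}
There is a constant $\kappa_a\in\F$ such that
\begin{equation}\label{eq:fricke}
\nu(g+b)+\nu(g-b)=2\nu(g)+2\nu(b)-\kappa_a\nu(g)\nu(b)\qquad(b,g\in\cM).
\end{equation}
If $\kappa_a\ne0$, there is a homomorphism $\psi_a:G\to\F^\times$ with
$\kappa_a\nu=2-\psi_a-\psi_a^{-1}$ on $S$. If $\kappa_a=0$, there is a
homomorphism $\psi_a:G\to\F$ with $\nu=\psi_a^2$ on $S$.
\end{prop}

\begin{proof}
Define $\kappa(b,g)$ by \eqref{eq:fricke}. It suffices to show that
$\kappa(b,g)=\kappa(b,b)$, that is,
\begin{equation}\label{eq:ssq}
s(b)^2=N(4-\kappa(b,g)N).
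\end{equation}
If $M_\pm=0$, both sides vanish. Otherwise we may assume $M_+\ne0$. Write
$\nu_i,s_i$ $(i=1,2,3)$ for the values of $\nu,s$ at $b$, $g$, $-b-g$. Put
$\alpha_1=\nu_2+\nu_3-\nu_1$, and define $\alpha_2,\alpha_3$ cyclically. The last
two lemmas give $\nu_3s_1s_2=\alpha_1\alpha_2$ and its cyclic variants. They also
give $\kappa(b,g)\nu_1\nu_2\nu_3=4\nu_2\nu_3-\alpha_1^2$, which is symmetric in the
three degrees. So \eqref{eq:ssq} reads $s_1^2=\nu_1\alpha_1^2/\nu_2\nu_3$, and this
is immediate if $\alpha_2\alpha_3\ne0$.

If not, we may assume $\alpha_3=0$, that is, $M_+=M+N$. If $M=N$, then $M_-=0$, and
$s_1^2=\nu(2b)=M_+=2N$ by the preceding proof, as required. If $M\ne N$, then
$M_-=(M-N)^2/(M+N)\ne0$. The triple $b,-g,g-b$ has the same $\kappa$, and its
numbers $\alpha_2=2N(N-M)/(M+N)$ and $\alpha_3=4MN/(M+N)$ are nonzero. So the
first case applies. This proves \eqref{eq:fricke}.

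For $g\in\cM$ put $\psi_a(g)=1-\kappa_a\nu(g)/2+\sqrt{-\kappa_a}\,s(g)/2$ if
$\kappa_a\ne0$, and $\psi_a(g)=s(g)/2$ if $\kappa_a=0$. Let $\psi_a$ be trivial on
$S\setminus\cM$. Write the target group additively. By \eqref{eq:ssq}, $\psi_a$ is
odd and is related to $\nu$ as stated. By \eqref{eq:fricke} and Lemma
\ref{lem:rankone}, for $b,g\in\cM$,
\begin{equation}\label{eq:add}
\begin{aligned}
&b+g\in\cM\iff\psi_a(b)+\psi_a(g)\ne0,\\
&\text{and then}\quad\psi_a(b+g)=\pm(\psi_a(b)+\psi_a(g)).
\end{aligned}
\end{equation}
If the sign could not be taken positive, then \eqref{eq:add} for $b+g,-b$ and for
$b+g,-g$ would give $2\psi_a(b)=2\psi_a(g)=0$, and the sign would not matter. So
$\psi_a$ is additive on linked pairs of regular degrees. If $k$ is null and linked
with a regular $g$, apply this to $g+k$ and $-g$. A linked pair of null degrees
has a null sum. Thus $\psi_a$ is additive on all linked pairs, and it extends to
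the universal group.
\end{proof}

\begin{lem}\label{lem:full}
Write the target of $\psi_a$ additively, and suppose $2\psi_a\ne0$. Then $S$
contains $G\setminus\ker\psi_a$.
\end{lem}

\begin{proof}
Let $h=g_1+\dots+g_n$ with $g_i\in\cM$ and $\psi_a(h)\ne0$. We show that $h\in\cM$.
One of the partial sums of length $n-1$ and $n-2$ is outside the kernel, so by
induction and \eqref{eq:add} it suffices to treat $n=3$. If some
$\psi_a(g_i+g_j)\ne0$, apply \eqref{eq:add} twice. Otherwise the $\psi_a(g_i)$ are
equal and of order $2$. Choose $c\in\cM$ with $2\psi_a(c)\ne0$. Then no partial sum
of $g_1+c+g_2+g_3-c$ lies in the kernel.
\end{proof}

\section{The bicharacter of a Lie $G$-torus of rank zero}

We now assemble the homomorphisms $\psi_a$ into a single alternating form.

\begin{thm}\label{thm:bichar}
Let $G$ be universal. After rescaling the $e_a$, one of the following holds.
\begin{itemize}
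\item[(i)] There is an alternating biadditive map $\omega:G\times G\to\F$ with
$N(a,b)=-\omega(a,b)^2$ on $S\times S$, and $S=G\setminus\rad\omega$.
\item[(ii)] There is an alternating bicharacter $\beta:G\times G\to\F^\times$ with
$N(a,b)=2-\beta(a,b)-\beta(a,b)^{-1}$ on $S\times S$. The set $S$ is a root set,
and $S=G\setminus\rad\beta$ unless $\beta^2=1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $(a,b)$ be linked. By Lemma \ref{lem:three} and \eqref{eq:fricke}, for every
$a$-regular $g$ and every $j$,
\begin{equation}\label{eq:rec}
t_{j+1}+t_{j-1}=(2-\kappa_aN(a,g))\,t_j+2N(a,g)/N(a,b).
\end{equation}
Take $g=b+2a$ and $j=1$. Then $t_2=0$, $t_1=1$, and
$t_0=N(b,2a)/N(b,a)=4-\kappa_bN(b,a)$. Hence
\begin{equation}\label{eq:sym}
\kappa_aN(a,b)=\kappa_bN(b,a).
\end{equation}
By connectedness, the $\kappa_a$ are all zero or all nonzero. Let $R$ be the
intersection of the kernels of the $\psi_a$. It is disjoint from $S$.

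\smallskip
Case (i): all $\kappa_a=0$. Lemma \ref{lem:full} gives $S=G\setminus R$. Rescaling
$e_{-a}$ changes $\psi_a$ by an arbitrary nonzero factor. For a linked pair put
$\eta_j=\psi_{b+ja}/\psi_{b+ja}(a)$ and $\eta=\psi_a/\psi_a(b)$. By \eqref{eq:rec},
the cubic form $\eta(\eta_1^2+\eta_{-1}^2-2\eta_0^2-2\eta^2)$ vanishes on $G$.
Since the characteristic is $0$ or exceeds $3$, it vanishes on $\F\otimes G$. So
$\eta_1^2+\eta_{-1}^2=2\eta_0^2+2\eta^2$, and $\eta_1$ lies in the span of $\eta_0$
and $\eta$. Evaluating at $a$ and $a+b$ gives $\eta_1=\eta_0-\eta$. In other words,
\begin{equation}\label{eq:span}
\psi_{a+b}\in\F(\psi_a+\psi_b)\quad\text{when the scales satisfy}\quad
\psi_b(a)=-\psi_a(b).
\end{equation}

Fix $a$ and $\psi_a$, and scale $\psi_b$ in this way for every $b\in\cM$. Then
$\psi_{-b}=-\psi_b$ and $\psi_{b+ja}=\psi_b+j\psi_a$. We claim that
$\psi_b(g)+\psi_g(b)=0$ for $b,g\in\cM$. We may assume that $(b,g)$ is linked and,
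changing the sign of $g$, that $b+g\in\cM$. The determinant of the values of
$\psi_a,\psi_b,\psi_g$ at $a,b,g$ is $-\psi_a(b)\psi_a(g)(\psi_b(g)+\psi_g(b))$. So
we may also assume that the three functionals are independent. By \eqref{eq:span},
$\psi_{b+g}=\alpha\psi_b+\alpha'\psi_g$ for some scalars. For $j=1$ or $j=-1$ the
pair $(b+ja,g)$ is linked, so $\psi_{b+g}+j\psi_a$ lies in the span of
$\psi_b+j\psi_a$ and $\psi_g$. Hence $\alpha=1$, and likewise $\alpha'=1$.
Evaluating at $b+g$ proves the claim.

As $\cM$ generates $G$, the formula $\omega(b,g)=\psi_b(g)$ now extends to an
alternating biadditive map on $G$. Each null $k\in S$ is the sum of a linked pair
in $\cM$, so $\psi_k\in\F\omega(k,\cdot)$ by \eqref{eq:span}. Rescaling gives (i).

\smallskip
Case (ii): all $\kappa_a\ne0$. Rescale so that $\kappa_a=1$, and write $\psi_a$
multiplicatively. By \eqref{eq:sym}, $t(a,g)=\psi_a(g)+\psi_a(g)^{-1}$ is symmetric
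on $S\times S$. If every $\psi_a^2=1$, then $\psi_a(b)=\psi_b(a)$. So
$a\mapsto\psi_a$ is multiplicative on linked pairs, and it extends to the required
$\beta$.

Otherwise choose $a,b\in S$ with $\psi_a(b)^2\ne1$, so that also $\psi_b^2\ne1$. We
show that $S=G\setminus R$. Let $u\in G$ and $c\in S$ satisfy $\psi_c(u)\ne1$. By
Lemma \ref{lem:full} we may assume $\psi_c^2=1$ and $\psi_a(u)=\psi_b(u)=1$. Then
$c+b$ and $u+b$ lie in $S$, and $\psi_{c+b}^2\ne1$, as one sees at $a$. Since
$\psi_{u+b}(b)=1$, symmetry gives
\[
t(c+b,u+b)=t(c,u+b)=-t(c,b),\qquad t(c+b,b)=t(c,b)=\pm2 .
\]
So $\psi_{c+b}(u)\ne1$, and $u\in S$ by Lemma \ref{lem:full}.

Put $\psi_u=1$ for $u\in R$. Then $t$ is symmetric on $G\times G$, so
$t(u+v,g)+t(u-v,g)=t(u,g)t(v,g)$. By the linear independence of characters,
$\psi_{u+v}=\psi_u^{\pm1}\psi_v^{\pm1}$ for suitable signs. Choose
$\beta_u=\psi_u^{\pm1}$ with $\psi_{u+a}=(\beta_u\psi_a)^{\pm1}$. If
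$\psi_a(g)^2\ne1$, let $\chi=\psi_g^{\pm1}$ be such that $\chi(a)=\psi_a(g)$. Then
$\beta_u(g)=\chi(u)^{\pm1}$ and $\beta_u(g)\chi(a)=\chi(u+a)^{\pm1}$, which force
$\beta_u(g)=\chi(u)$. So $\beta_{u+v}$ and $\beta_u\beta_v$ agree outside a proper
subgroup, and hence everywhere. Thus $\beta(u,g)=\beta_u(g)$ is a bicharacter. It
is alternating because $t(u,u)=2$. In both subcases $S$ is a root set, by Theorem
\ref{thm:div}.
\end{proof}

\section{The coordinate algebra of a Lie $G$-torus of rank zero}

Let $\widetilde\scl$ be the algebra $\scl(\omega,S)$ or $\scl(\beta,S)$ provided by
Theorem \ref{thm:bichar}. It has the same eigenvalues $N(a,b)$ as $\scl$. Let
$c(a,b)$ and $\tilde c(a,b)$ be the structure constants of the two algebras. For
$a\not\perp b$ put $\rho(a,b)=c(a,b)/\tilde c(a,b)$. What remains is to remove
$\rho$ by a change of basis.

A \emph{cocycle} on a root set is a symmetric function $\rho$ on its non-orthogonal
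pairs, with values in an abelian group, such that
\begin{itemize}
\item[(C1)] $\rho(a,b)\rho(-a,a+b)=1$;
\item[(C2)] $\rho(a,b)\rho(a+b,d)=\rho(b,d)\rho(a,b+d)$ whenever both sides are
defined.
\end{itemize}
It is a \emph{coboundary} if $\rho(a,b)=\lambda_a\lambda_b/\lambda_{a+b}$ for some
function $\lambda$ on $S$. A \emph{cycle} is a finite integral combination of
non-orthogonal pairs that is killed by $(a,b)\mapsto[a]+[b]-[a+b]\in\Z^{(S)}$. A
cocycle with values in a divisible group is a coboundary if and only if it is
trivial on all cycles.

\begin{lem}\label{lem:cocycle}
The ratio $\rho=c/\tilde c$ is a cocycle.
\end{lem}

\begin{proof}
We have $N(a,b)=c(a,b)c(-a,a+b)$, which gives (C1). The symmetry of $N$ yields
$c(a,b)=c(b,d)=c(d,a)$ when $a+b+d=0$. Hence $c(a,b)c(-a,-b)=-N(a,b)$. The same
holds for $\tilde c$, so $\rho(-a,-b)=\rho(a,b)^{-1}$.

Let $J_1+J_2+J_3=0$ be the Jacobi identity of $\widetilde\scl$ for $a,b,d$. That of
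$\scl$ reads $\sum\rho_iJ_i=0$, where the $\rho_i$ are the products in (C2). The
algebra $\widetilde\scl$ has an automorphism taking each $\F t^g$ to $\F t^{-g}$. So
the identity of $\scl$ for $-a,-b,-d$ reads $\sum\rho_i^{-1}J_i=0$. By Vandermonde's
determinant, the $\rho_i$ with $J_i\ne0$ coincide.
\end{proof}

\begin{prop}\label{prop:finite}
Let $G$ be finitely generated, let $\beta:G\times G\to\C^\times$ be an alternating
bicharacter with $\beta^n=1$, and let $S$ be a root set. Assume that
$S=G\setminus\rad\beta$ or that $n=2$. Then every cocycle on $S$ with values in a
divisible group is a coboundary.
\end{prop}

\begin{proof}
It suffices to treat values in $\C^\times$. Indeed, the result for $\C^\times$ says
that every cycle vanishes in the abelian group presented by the pairs and the
relations (C1) and (C2).

Multiply the structure constants of the complex algebra $\scl(\beta,S)$ by the
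cocycle $\rho$. By (C2) and (C1) we get a Lie $G$-torus $\scl'$ of rank zero with
$N(a,b)=2-\beta(a,b)-\beta(a,b)^{-1}$. We shall find a representation
$e_g\mapsto E_g$ of $\scl'$ on a space $V$ by invertible operators with
\begin{equation}\label{eq:comm}
E_gE_h=\beta(g,h)E_hE_g .
\end{equation}
This is enough. The elements $\varepsilon_g=E_g\otimes(t^g)^{-1}$ of
$\operatorname{End}V\otimes\C^\beta[G]^{\rm op}$ then commute, and
$\varepsilon_g\varepsilon_h=\rho(g,h)\varepsilon_{g+h}$ for $g\not\perp h$. So
$\rho$ is trivial on cycles.

\smallskip
\emph{The centroid.} Fix $a\in S$ and put $\chi=\beta(a,\cdot)$. Define $\sigma$ on
$\cR_a$ by $\sigma=(1-\chi(g))^{-n}x^n$ on $\scl'_g$. For regular $u\in\scl'_b$ and
$v\in\scl'_g$, let $Z$ and $W$ be the operators $x/(1-\chi(b))$ and $x/(1-\chi(g))$
on the two arguments of $[u,v]$. The eigenvalue of $T$ shows that the bracket is
killed by $(W-\chi(b)Z)(Z-\chi(g)W)$.

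If $b+g$ is regular, these two factors are coprime. Modulo them, $x$ acts on the
bracket as $(1-\chi(b+g))Z$ and $(1-\chi(b+g))W$ respectively. If $b+g$ is null,
then $x$ kills the bracket, and so does $Z-\chi(g)W$. Hence
$[\sigma u,v]=[u,\sigma v]$ always, and this equals $\sigma[u,v]$ when $b+g$ is
regular. Also $\ad\cN_a$ commutes with $\sigma$.

Let $b+g$ be null and let $w\in\scl'_h$ be regular. We claim that
$[[\sigma u,v],w]=\sigma[[u,v],w]$. If $b+h$ or $g+h$ is regular, this follows from
the Jacobi identity and the previous paragraph. Otherwise $\chi=-1$ at $b,g,h$, and
$n$ is even. Let $x_1,x_2,x_3$ denote $x$ acting on $u,v,w$. The three Jacobi terms
are killed by $x_1+x_2$, $x_2+x_3$ and $x_1+x_3$ respectively. So the first is
killed by $x_1^2-x_3^2$, and the claim follows. By Lemma \ref{lem:null}(iii), the
rule $\sigma[u,v]=[\sigma u,v]$ now extends $\sigma$ to an element of the centroid,
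of degree $na$.

The nonzero homogeneous elements of the centroid are invertible and commute, and
those of degree $0$ are scalars. As $\C^\times$ is divisible, we can choose such
elements $\sigma_\gamma$, $\gamma\in nG$, multiplicatively in $\gamma$. Then
$\scl''=\scl'/\sum(\sigma_\gamma-1)\scl'$ is graded by the finite group $G/nG$, with
the same components. It is graded-simple and finite-dimensional, hence a sum of
isomorphic simple ideals.

Each $\ad e_a$ is semisimple on $\scl''$, since its $n$th power is a nonzero scalar
on each regular string. So a maximal commuting set of the $e_a$ spans a Cartan
subalgebra. The automorphism $\theta_a:e_g\mapsto\beta(a,g)e_g$ fixes such a
subalgebra pointwise, and is therefore inner. Let $\mathfrak g$ be a simple ideal of
$\scl''$, and let $\bar e_g$ be the projection of $e_g$ to it. Graded simplicity
shows that $\bar e_g\ne0$.

\smallskip
\emph{The case $S=G\setminus\rad\beta$.} Let $|G/\rad\beta|=m^2$ and
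$|\rad\beta/nG|=k$. Then $\scl''$ has dimension $k(m^2-1)$ and rank $k(m-1)$. So
$\mathfrak g$ has Coxeter number $m$. Its rank is therefore at most $m-1$, and its
dimension at most $m^2-1$, with equality only in type $\mathrm A_{m-1}$. The
$\bar e_g$ lie in $m^2-1$ distinct joint eigenspaces of the $\theta_a$. Hence
$\mathfrak g=\mathfrak{sl}_m(\C)$, and the $\theta_a$ grade $M_m(\C)$ by
$G/\rad\beta$ with one-dimensional components.

By the nondegeneracy of the trace form, the matrices $E_g=\bar e_g$ are invertible.
So they satisfy \eqref{eq:comm} for some alternating bicharacter $\beta'$. Comparing
the values $N(a,\cdot)$ gives $\beta'(a,\cdot)=\beta(a,\cdot)^{\pm1}$ for each $a$.
As $G$ is not a union of two proper subgroups, $\beta'=\beta^{\pm1}$. Passing to the
dual representation if necessary, we obtain \eqref{eq:comm}.

\smallskip
\emph{The case $n=2$.} After scaling, $\ad\bar e_g$ has the eigenvalues $0,\pm1$, so
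$\bar e_g$ is conjugate to a minuscule coweight. If $g\not\perp h$, then
$\bar e_g,\bar e_h,\bar e_{g+h}$ span a copy of $\mathfrak{sl}_2$, in which
$\pm\bar e_g$ and $\pm\bar e_h$ are conjugate. By connectedness, all the
$\pm\bar e_g$ are conjugate. By the list of minuscule coweights
\cite[VIII, \S7.3]{Bo}, $\mathfrak g$ is classical or of type $\mathrm E_7$; in type
$\mathrm E_6$ such a coweight is not conjugate to its negative.

In type $\mathrm E_7$ the centralizer of $\bar e_a$ is not abelian. So some $g\in S$
has $g\perp a$ and $\beta(\cdot,g)\ne\beta(\cdot,a)$. The automorphisms $\theta_b$
then show that the commuting elements $\bar e_a,\bar e_g$ are orthogonal for the
Killing form. But no two weights of the $56$-dimensional module are orthogonal.

So $\mathfrak g$ is classical. In the natural or the spin representation a minuscule
coweight has just two eigenvalues, and here they are opposite. Thus the image $E_g$
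of $e_g$ has a nonzero scalar square. Consequently $E_g$ anticommutes with every
$[E_g,E]$. If $g\not\perp h$, then $E_h$ is a multiple of $[E_g,[E_g,E_h]]$. This
gives \eqref{eq:comm}.
\end{proof}

\begin{prop}\label{prop:cob}
The cocycle $\rho=c/\tilde c$ is a coboundary.
\end{prop}

\begin{proof}
Fix a cycle. It involves only finitely many degrees. If $\beta^2=1$, enlarge these
to a finite connected subset of $S$, and let $G'$ be the subgroup it generates. Apply
Proposition \ref{prop:finite} to the component of $S\cap G'$ containing that subset.

Suppose next that $\beta^2\ne1$, or that the form is $\omega$ and
$\operatorname{char}\F=0$. Let $G'$ be generated by the degrees in the cycle. The
values of the form on $G'$ generate a finitely generated group with cyclic torsion.
This group has a character $\ell$ of finite order, with values in $\C^\times$, that is
nontrivial on the value of each pair in the cycle. Let $\beta'$ be the composite of the
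form with $\ell$. Then $\rho$ restricts to a cocycle on $G'\setminus\rad\beta'$, and
Proposition \ref{prop:finite} shows that it is trivial on the cycle.

There remains the form $\omega$ in characteristic $p\ge5$. Choose an additive map
$\ell:\F\to\Z/p\Z$ with $\omega'=\ell\omega\ne0$, and put $S'=G\setminus\rad\omega'$.
The argument just given, with $\beta'=\exp(2\pi i\omega'/p)$, shows that $\rho$ is a
coboundary on the pairs with $\omega'\ne0$. Rescale so that $\rho=1$ on them. A group
is not covered by four cosets of subgroups of index at least $5$ \cite{N}. So we may
impose on an element $d$ any four conditions of the form $\omega(g,d)\ne\gamma$ with
$g\in S$, or $\omega'(g,d)\ne\gamma$ with $g\in S'$.

Let $k\in S\setminus S'$, and let $g,g'\in S'$ be linked with $k$. Choose $d$ with
$\omega'(g,d)$, $\omega'(g',d)$ and $\omega(k,d)$ nonzero. Then (C2) for $k,g,d-g$
gives $\rho(k,g)=\rho(k,d)$, and likewise $\rho(k,g')=\rho(k,d)$. So we can rescale
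$e_k$ to make $\rho(k,g)=1$ for all such $g$.

For any other linked pair $(g,h)$, both members lie in $S'$ or neither does. If both
do, then $\omega'(g,h)=0$. Choose $d$ with $\omega'(g,d)$ and $\omega'(h,d)$ nonzero,
and with $\omega'(g+h,d)\ne0$ or $\omega(g+h,d)\ne0$ according as $g+h$ is in $S'$ or
not. If neither does, choose $d\in S'$ linked with $h$ and $g+h$, such that $h+d$ is
linked with $g$. In both cases $\rho=1$ on $(h,d)$, $(g,h+d)$ and $(g+h,d)$. So
$\rho(g,h)=1$ by (C2).
\end{proof}

The classification can now be stated.

\begin{thm}\label{thm:main}
Let $\F$ be algebraically closed of characteristic other than $2$ and $3$, and let $G$
be an abelian group. The Lie $G$-tori of rank zero over $\F$ are, up to graded
isomorphism, the following.
\begin{itemize}
\item[(I)] The Poisson algebras $\scl(\omega,G\setminus\rad\omega)$, where
$\omega:G\times G\to\F$ is a nonzero alternating biadditive map.
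\item[(II)] The commutator algebras $[\mathfrak a,\mathfrak a]$ of the associative
$G$-tori $\mathfrak a=\F^\beta[G]$ with $\beta^2\ne1$.
\item[(III)] The algebras $\scl(\beta,S)$, where $\beta$ is an alternating bicharacter
with values $\pm1$ on an abelian group $U$ and $S\subseteq U$ is a root set, graded
through an epimorphism $U\to G$ that is injective on $S\cup\{0\}$.
\end{itemize}
\end{thm}

\begin{proof}
These algebras satisfy Definition \ref{def:torus}, by Examples \ref{ex}. Conversely,
grade $\scl$ by its universal group $U$. Theorem \ref{thm:bichar} and Proposition
\ref{prop:cob} give $\scl\cong\widetilde\scl$. In cases (I) and (II), $S$ is the
complement in $U$ of a subgroup of index greater than $2$. So every element of $U$ is a
difference of two elements of $S$, and $U\to G$ is injective.
\end{proof}

\begin{rem}\label{rem:hall}
The root sets in (III) are known. Let $Z=\{r\in\rad\beta\mid S+r=S\}$, which contains
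$2U$. If $a,a+r\in S$ and $r\in\rad\beta$, then $g+r=(g-a)+(a+r)\in S$ for every
neighbor $g$ of $a$. So $r\in Z$, by connectedness. Thus $S/Z$ embeds in
$U/\rad\beta$, and $\scl$ is the loop algebra, along $U\to U/Z$, of
$\scl(\beta,S/Z)$.

With the lines $\{a,b,a+b\}$, $a\not\perp b$, the set $S/Z$ is an irreducible
cotriangular space. This means that it is connected, that a point off a line is
collinear with $0$ or $2$ of its points, and that distinct points have distinct sets
of neighbors. By the theorem of Shult and Hall \cite{H}, such a space consists of the
$2$-subsets of a set, the nonzero vectors of a symplectic space over $\Z/2\Z$, or the
nonsingular vectors outside the radical of a quadratic space over $\Z/2\Z$.

The space determines the universal group and $\beta$, and hence the algebra. The three
cases give the finitary orthogonal algebra with basis $E_{ij}-E_{ji}$, the commutator
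algebra of an associative torus, and the derived algebra of the skew elements of an
associative torus with graded involution.
\end{rem}

\begin{rem}
In characteristic $3$ the imaginary octonions form a simple Lie algebra under the
commutator. It is a Lie $(\Z/2\Z)^3$-torus of rank zero in which no two distinct
components commute, so it is not on the list. We make no claim in characteristic $2$.
\end{rem}

For lattices of small rank the answer is short. It removes the additional hypotheses of
\cite{OZ} for graded-simple algebras, and it holds in positive characteristic.

\begin{cor}
There is no Lie $G$-torus of rank zero with $G$ cyclic. Every Lie $\Z^2$-torus of rank
zero has a homogeneous basis in which either
\[
[e_m,e_n]=(m_1n_2-m_2n_1)\,e_{m+n}\qquad\text{or}\qquad
[e_m,e_n]=(q^{m_2n_1}-q^{m_1n_2})\,e_{m+n}
\]
for some $q\in\F\setminus\{0,1\}$. The basis is indexed by the elements of $\Z^2$
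outside the radical of the corresponding form.
\end{cor}

\begin{proof}
Cases (I) and (II) are clear. In case (III), Remark \ref{rem:hall} shows that the
support is a union of nonzero cosets of $2G$, and that linking depends only on these
cosets. A linked pair and its sum occupy three distinct cosets. So $G$ is not cyclic.
For $G=\Z^2$, the support and the linked pairs are those of the algebra with $q=-1$,
and they determine the algebra.
\end{proof}

\end{document}
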